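\documentclass{amsart}
\usepackage{fullpage,enumerate,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Dcris}{\DD_{\mathrm{cris}}}
\newcommand{\DdR}{\DD_{\mathrm{dR}}}
\newcommand{\Ddag}{\DD^\dagger}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lalg}{L^{\mathrm{alg}}}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\vspace{6pt}}
\DeclareMathOperator{\Fil}{Fil}
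\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[$p$-adic $L$-functions at supercuspidal primes]{Non-existence of $p$-adic $L$-functions for modular forms at supercuspidal primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which newforms have a cyclotomic $p$-adic $L$-function in the sense of Amice--V\'elu and Vishik. If the Euler factor at $p$ is trivial, in particular if the form is supercuspidal at $p$, then no non-zero admissible distribution interpolates the twisted critical values, even after rescaling them by arbitrary constants that depend on the conductor. We also show that the partially defined $p$-adic $L$-function of Rodrigues Jacinto has no meromorphic continuation to weight space in this case.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{MSD}, Mazur and Swinnerton-Dyer attached a $p$-adic $L$-function to a modular elliptic curve with good ordinary reduction at $p$. The construction was extended in \cite{AV,Vishik,MTT} to every newform whose Hecke polynomial at $p$ has a root of small enough valuation. After twisting, this covers all newforms of weight at least $2$ except those that are supercuspidal at $p$ (see \cite{Delbourgo} for the use of twists at additive primes of elliptic curves). To our knowledge, it has remained open whether the supercuspidal forms have a $p$-adic $L$-function of this kind. We prove that they do not.

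Fix a prime $p$ and embeddings of $\overline{\QQ}$ into $\mathbb{C}$ and $\Cp$. Let $f=\sum a_mq^m$ be a newform of weight $k\ge2$, level $N$ and nebentypus $\varepsilon$, with $\varepsilon(p)=0$ if $p|N$. For a Dirichlet character $\chi$ of conductor $p^n>1$ and an integer $0\le j\le k-2$, we have the algebraic number
\[
\Lalg(\chi,j)=\frac{L(f,\chi^{-1},j+1)}{\tau(\chi^{-1})(2\pi i)^j\Omega^\pm},\qquad \pm=(-1)^j\chi(-1),
\]
where $\tau$ is the Gauss sum and $\Omega^\pm$ are the periods of $f$. We look for distributions $\mu$ on $\Zp^\times$ such that
\begin{equation}\label{eq:interpolation}
\int_{\Zp^\times}\chi(x)x^j\,d\mu=c_{n,j}\,\Lalg(\chi,j)
\end{equation}
for all large $n$, where the constants $c_{n,j}\in\Cp$ depend on $\chi$ only through its conductor. Nothing else is assumed about these constants. As usual, we ask that $\mu$ be \emph{admissible}, that is, of order $<k-1$, so that it is determined by \eqref{eq:interpolation}. If $\alpha$ is a root of $X^2-a_pX+\varepsilon(p)p^{k-1}$ of valuation $<k-1$, the classical $p$-adic $L$-function $\mu_\alpha$ is a solution, with $c_{n,j}=\pm j!\,p^{n(j+1)}\alpha^{-n}$.

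Let $e\in\{0,1,2\}$ be the degree of the Euler factor $1-a_pX+\varepsilon(p)p^{k-1}X^2$. We prove in \S\ref{S:newforms} that every admissible solution of \eqref{eq:interpolation} satisfies
\begin{equation}\label{eq:main}
\mu=0\qquad\text{if } e=0.
\end{equation}
Hence some twist of $f$ has a non-zero $p$-adic $L$-function if and only if $f$ is not supercuspidal at $p$. For general $e$, we prove that on each component of weight space the admissible solutions over a finite extension of $\Qp$ span a space of dimension at most $e$ over the rational functions in the weight variable. The same holds if \eqref{eq:interpolation} is imposed only for some of the pairs $(n,j)$, provided that the order of $\mu$ is less than the density of these pairs. There is no restriction on $p$, on $N$ or on the residual representation.

We begin in \S\ref{S:notation} by recalling how the theorems of Kato \cite{Kato} and Cherbonnier--Colmez \cite{CC99} encode the numbers $\Lalg(\chi,j)$ in one element $\xi$ of an overconvergent $(\vp,\Gamma)$-module. This is the setting in which Colmez \cite{Colmez} constructs $\mu_\alpha$, by pairing $\xi$ with a crystalline period. Our result is a converse to that construction. In \S\ref{S:relation}, we show that \eqref{eq:interpolation} forces a linear differential relation between $\xi$ and the Amice transform of $\mu$. We do this by comparing the growth of a determinant with the number of its zeros, a technique used for universal norms by Perrin-Riou \cite{PR00} and, with Wronskians of overconvergent elements, by Berger \cite{Berger05}. In \S\ref{S:invariant}, we show that the coefficients of the relation may be taken to be crystalline periods. The main theorems follow in \S\ref{S:newforms}. The closest earlier result for supercuspidal forms is due to Rodrigues Jacinto \cite{RJ}, who interpolates the $L$-values on a proper open subset of weight space. We prove in \S\ref{S:compare} that his function cannot be continued meromorphically, with no condition on growth, and we spell out the case of elliptic curves.

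Two short appendices close the paper. One contains the elementary count of zeros needed in \S\ref{S:relation}. The other shows that the bound $k-1$ on the order is optimal.

\section{Notation}\label{S:notation}
\subsection{Distributions and power series}
We normalize the absolute value of $\Cp$ by $|p|=1/p$. Let $E\subset\Cp$ be a finite extension of $\Qp$. Put $\zeta_n=e^{2\pi i/p^n}$, $K_n=\Qp(\zeta_n)$ and $E_n=E\otimes_{\Qp}K_n$. We write $\Gamma=\Zp^\times$, and $\sigma_a$ for the automorphism $\zeta_n\mapsto\zeta_n^a$ attached to $a\in\Gamma$. It acts on $E_n$ through the second factor.

Let $\Delta$ be the torsion subgroup of $\Gamma$. For a character $\delta$ of $\Delta$, let $\cW_\delta$ be the open disc of continuous characters $\kappa:\Gamma\to\Cp^\times$ that extend $\delta$. A distribution $\mu$ on $\Gamma$ is the same as an analytic function $\kappa\mapsto\mu(\kappa)=\int\kappa\,d\mu$ on the union of these discs. We say that $\mu$ \emph{lives on} $\cW_\delta$ if it vanishes on the other discs. Such distributions form an integral domain. The weight variable is the analytic function $s(\kappa)=\kappa'(1)$, which is not constant on any $\cW_\delta$.

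Let $\rho_n=|\zeta_n-1|$ and let $\cR_n$ be the ring of Laurent series in $\pi$ over $E$ that converge for $\rho_n\le|\pi|<1$. We write $\|\cdot\|_n$ for the supremum norm on the circle $|\pi|=\rho_n$. The Robba ring is $\cR=\bigcup\cR_n$. Its bounded elements form a field $\cE$, and we write $\cF$ for the fraction field of $\cR$. The group $\Gamma$ acts on these rings by $\sigma_a(\pi)=(1+\pi)^a-1$, and $\cR$ carries the usual operators $\vp$ and $\psi$. We put
\[
t=\log(1+\pi),\qquad\partial=(1+\pi)\frac{d}{d\pi},\qquad\nabla=t\partial .
\]
An element $g\in\cR$ has \emph{order} $h\ge0$ if $\|g\|_n=O(p^{nh})$. The elements of order $h$ form an $\cE$-vector space that is stable under $\Gamma$ and $\partial$. The Amice transform of a distribution is $A_\mu=\int(1+\pi)^x\,d\mu$, and $\mu$ has order $h$ if $A_\mu$ does. We have $\nabla A_\mu=A_{s\mu}$.

The substitution $\pi\mapsto\zeta_n\exp(t/p^n)-1$ is an injective $\Gamma$-equivariant homomorphism $\iota_n:\cR_n\to E_n[[t]]$. We write $[g]_{n,j}$ for the coefficient of $t^j$ in $\iota_n(g)$. Then
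\begin{equation}\label{eq:iota}
\iota_n\circ\partial=p^n\frac{d}{dt}\circ\iota_n,\qquad[\sigma_ag]_{n,j}=a^j\sigma_a[g]_{n,j}.
\end{equation}
For $v\in\Cp\otimes_{\Qp}K_n$ and a character $\chi$ of $(\ZZ/p^n\ZZ)^\times$, let $v(\chi)$ be the image in $\Cp$ of $\sum_a\chi^{-1}(a)\sigma_a(v)$. These resolvents determine $v$. Since $\iota_n(A_\mu)=\int\zeta_n^x\exp(xt/p^n)\,d\mu$, we have for $n\ge2$ and $j\ge0$
\begin{equation}\label{eq:resolvent}
[A_\mu]_{n,j}(\chi)=
\begin{cases}
\dfrac{\tau(\chi^{-1})}{j!\,p^{nj}}\,\mu(\chi x^j)&\text{if $\chi$ has conductor $p^n$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{De Rham representations and $(\vp,\Gamma)$-modules}\label{S:phigamma}
Let $V$ be a de Rham $E$-representation of $G_{\Qp}$ of dimension $d$. The cyclotomic character has Hodge--Tate weight $1$. By \cite{CC98}, the overconvergent $(\vp,\Gamma)$-module $\Ddag(V)$ is an $\cE$-vector space of dimension $d$, and its dual is $\Ddag(V^*)$. We fix a basis $w_1,\ldots,w_d$ and put $D_n=\bigoplus_r\cR_nw_r$.

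The following facts hold for all large $n$ (see \cite[\S\S4--5]{Berger02}, \cite{CC99} and \cite[\S2.2]{KPX}). The module $D_n$ is stable under $\Gamma$, and the action extends continuously to the algebra of $E$-valued distributions. In particular, the Lie algebra of $\Gamma$ acts by an operator $\nabla$, which commutes with $\Gamma$ and satisfies the Leibniz rule. There is a continuous semilinear $\Gamma$-equivariant map
\[
\iota_n:D_n\longrightarrow\Fil^0\left(E_n((t))\otimes_E\DdR(V)\right),
\]
compatible with duality, which sends $w_1,\ldots,w_d$ to an $E_n[[t]]$-basis of the target. We extend the notation $[\,\cdot\,]_{n,j}$ to $D_n$. For $w\in\Ddag(V)$ and $n$ large, we have
\begin{equation}\label{eq:trace}
\iota_n(\vp w)=\iota_{n-1}(w),\qquad\Tr_{K_n/K_{n-1}}\iota_n(w)=p\,\iota_{n-1}(\psi w).
\end{equation}
If the Hodge--Tate weights of $V$ are $\ge0$, then $\Fil^1\DdR(V)=0$, so $\iota_n$ takes values in $E_n[[t]]\otimes\DdR(V)$.

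\begin{theorem}\label{thm:cris}
We have $\left(\cR[1/t]\otimes_\cE\Ddag(V)\right)^\Gamma=\Dcris(V)$.
\end{theorem}
\begin{proof}
See \cite[Th\'eor\`eme~3.6]{Berger02}.
\end{proof}

\begin{theorem}\label{thm:CC}
There is an isomorphism $H^1_{\mathrm{Iw}}(\Qp,V)\cong\Ddag(V)^{\psi=1}$. Suppose that it sends $z$ to $y$, and let $z_{n,j}$ be the image of $z$ in $H^1(K_n,V(-j))$. If we identify $\DdR(V(-j))$ with $\DdR(V)$, then
\[
[y]_{n,j}=p^n\exp^*(z_{n,j})
\]
for all large $n$ and all $j\in\ZZ$.
\end{theorem}
\begin{proof}
See \cite[Th\'eor\`eme~IV.2.1]{CC99} or \cite[Theorem~II.6]{Berger03}.
\end{proof}

\subsection{Kato's zeta element}\label{S:kato}
Suppose that $E$ contains the coefficients of $f$. Let $V_f$ be the restriction to $G_{\Qp}$ of Deligne's representation, with Hodge--Tate weights $0$ and $1-k$. In this subsection we take $V=V_f^*$. It is de Rham and isomorphic to $V_{\bar f}(k-1)$, where $\bar f=\sum\bar a_mq^m$. Saito's theorem \cite{Saito}, applied to $f$ and to $\bar f$, gives
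\begin{equation}\label{eq:saito}
\dim_E\Dcris(V)=\dim_E\Dcris(V^*)=e.
\end{equation}
For $0\le j\le k-2$, the space $\Fil^{-j}\DdR(V)$ is a line that does not depend on $j$. We fix a basis $\omega$ of it.

\begin{prop}\label{prop:kato}
Let $\delta$ be a character of $\Delta$. There exists $\xi\in\Ddag(V)^{\psi=0}$ with the following properties for all large $n$.
\begin{enumerate}[(i)]
\item For every $j\ge0$, we have $[\xi]_{n,j}(\chi)=0$ unless $\chi$ has conductor $p^n$ and $\chi x^j\in\cW_\delta$.
\item For $0\le j\le k-2$, we have $[\xi]_{n,j}\in E_n\,\omega$. Moreover, there is a constant $C_{n,j}\in\Cp^\times$ such that
\[
[\xi]_{n,j}(\chi)=C_{n,j}\,\tau(\chi^{-1})\Lalg(\chi,j)\,\omega
\]
whenever $\chi$ has conductor $p^n$ and $\chi x^j\in\cW_\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
We apply \cite[Theorem~12.5(1)]{Kato} to $\bar f$, with $r=j+1$ and with a Betti class whose two signed components are non-zero. It gives $z\in H^1_{\mathrm{Iw}}(\Qp,V)$ such that, for $0\le j\le k-2$, we have $\exp^*(z_{n,j})=v_{n,j}\omega$ and
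\[
v_{n,j}(\chi)=C\cdot\tau(\chi^{-1})\Lalg(\chi,j)
\]
for all $\chi$ of conductor $p^n>1$. Here $C\ne0$ depends only on $j$ and $\chi(-1)$. Let $y$ correspond to $z$ under Theorem~\ref{thm:CC} and put
\[
\xi=\frac1{\#\Delta}\sum_{a\in\Delta}\delta^{-1}(a)\sigma_a(1-\vp)y.
\]
Then $\psi\xi=0$, so the resolvents of $[\xi]_{n,j}$ at imprimitive characters vanish by \eqref{eq:trace}. Applying $\sigma_a$ multiplies $[\,\cdot\,]_{n,j}(\chi)$ by $\chi(a)a^j$, which gives the rest of (i). If $\chi$ is primitive, then $[\vp y]_{n,j}(\chi)=0$ by \eqref{eq:trace}. Finally, $\chi(-1)=(-1)^j\delta(-1)$ whenever $\chi x^j\in\cW_\delta$. This proves (ii).
\end{proof}

We shall also use the fact that
\begin{equation}\label{eq:nonvanishing}
\Lalg(\chi,k-2)\ne0\quad\text{for all but finitely many $\chi$ of $p$-power conductor}.
\end{equation}
This is due to Rohrlich \cite{Rohrlich88} for $k=2$ and to Jacquet--Shalika \cite{JS} for $k=3$. For $k\ge4$ it follows from the Euler product.

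\section{Analysis of the interpolation condition}\label{S:relation}

In this section, $V$ is any de Rham representation with Hodge--Tate weights $\ge0$, and $\xi$ is any element of $\Ddag(V)$. We fix an integer $J\ge0$ and a set $\Sigma\subset\ZZ_{\ge1}\times\{0,\ldots,J\}$. Let $\Sigma(n)$ be the number of pairs $(n',j)\in\Sigma$ with $n'\le n$, and put
\[
d(\Sigma)=\limsup_{n\to\infty}\frac{\Sigma(n)}{n}.
\]
We study the elements $F\in\cR$ of order $h$ that satisfy the following two hypotheses.

\vs

\noindent
\underline{\textbf{(H.int)}} For each $(n,j)\in\Sigma$ with $n$ large, there is an $E$-linear form $\lambda_{n,j}$ on $\DdR(V)$ such that $[F]_{n,j}=\lambda_{n,j}([\xi]_{n,j})$.

\vs

\noindent
\underline{\textbf{(H.adm)}} Either $h<d(\Sigma)$, or $h=0$ and $\Sigma$ is infinite.

\vs

Here $\lambda_{n,j}$ is extended $E_n$-linearly, so it commutes with $\Gamma$. Therefore (H.int) implies that
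\begin{equation}\label{eq:translates}
[\gamma F]_{n,j}=\lambda_{n,j}([\gamma\xi]_{n,j})\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
By (H.adm), we may fix an integer $m>J$ such that
\begin{equation}\label{eq:choice}
\limsup_{n\to\infty}\big((m-J)\Sigma(n)-mhn\big)=+\infty.
\end{equation}

Let $\partial$ act on $\cF\otimes\Ddag(V)$ through the coordinates in the basis $w_1,\ldots,w_d$. This operator preserves $\Ddag(V)$. Let $\cA$ be the $\cE$-vector space of finitely supported families $a=(a_\gamma)_{\gamma\in\Gamma}$ in $\cE$. For $0\le i<m$, we define $\cE$-linear maps on $\cA$ by
\[
\xi_i(a)=\sum_\gamma a_\gamma\,\partial^i(\gamma\xi)\in\Ddag(V),\qquad F_i(a)=\sum_\gamma a_\gamma\,\partial^i(\gamma F)\in\cR.
\]
Let $\cA_0$ be the common kernel of $\xi_0,\ldots,\xi_{m-1}$. Since the $a_\gamma$ are bounded, each $F_i(a)$ has order $h$.

\begin{lem}\label{lem:congruence}
Let $a\in\cA_0$. For all $(n,j)\in\Sigma$ with $n$ large, we have
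\[
\sum_{i=j}^{m-1}\binom ij\frac{(-t)^{i-j}}{i!\,p^{ni}}\,\iota_n(F_i(a))\equiv0\mod t^{m-j}.
\]
\end{lem}
\begin{proof}
Take $n$ so large that $\xi\in D_n$ and all $a_\gamma$ lie in $\cR_n$. We introduce a second variable $u$ and put
\[
X(t,u)=\sum_\gamma\iota_n(a_\gamma)(t)\cdot\iota_n(\gamma\xi)(u),\qquad
Y(t,u)=\sum_\gamma\iota_n(a_\gamma)(t)\cdot\iota_n(\gamma F)(u).
\]
Expanding each $\gamma\xi$ in our basis, we get $X=\sum_rX_r(t,u)\,\iota_n(w_r)(u)$ with $X_r\in E_n[[t,u]]$. By \eqref{eq:iota}, the value at $u=t$ of $(p^n\partial/\partial u)^iX_r$ is the image under $\iota_n$ of the $r$-th coordinate of $\xi_i(a)$. This is zero for $i<m$, so $(u-t)^m$ divides $X_r$. The series $\iota_n(w_r)(u)$ have no pole, because the weights of $V$ are $\ge0$. Hence every monomial of $X$ has total degree at least $m$, and the coefficient of $u^j$ in $X$ is divisible by $t^{m-j}$.

By \eqref{eq:translates}, the coefficient of $u^j$ in $Y$ is obtained by applying $\lambda_{n,j}$ to that of $X$. It is therefore also divisible by $t^{m-j}$. On the other hand, Taylor's formula gives
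\[
Y(t,u)\equiv\sum_{i=0}^{m-1}\frac{(u-t)^i}{i!\,p^{ni}}\,\iota_n(F_i(a))\mod(u-t)^m.
\]
The lemma follows on comparing the coefficients of $u^j$ modulo $t^{m-j}$.
\end{proof}

\begin{lem}\label{lem:determinant}
The vectors $(F_0(a),\ldots,F_{m-1}(a))$ with $a\in\cA_0$ do not span $\cF^m$.
\end{lem}
\begin{proof}
Let $a^{(1)},\ldots,a^{(m)}\in\cA_0$ and let $W=\det\big(F_i(a^{(l)})\big)_{i,l}$. We must show that $W=0$.

For $0\le j<m$, replace the $j$-th row of the matrix $\big(\iota_n(F_i(a^{(l)}))\big)$ by the combination of rows that appears in Lemma~\ref{lem:congruence}. This multiplies the matrix by a triangular matrix over $E_n[[t]]$ whose diagonal entries are non-zero rational numbers. If $n$ is large and $(n,j)\in\Sigma$, the new $j$-th row is divisible by $t^{m-J}$. Hence
\[
\iota_n(W)\equiv0\mod t^{(m-J)(\Sigma(n)-\Sigma(n-1))}
\]
for all large $n$. If $W\ne0$, Lemma~\ref{lem:jensen} gives $\log_p\|W\|_n\ge(m-J)\Sigma(n)-O(1)$. But $W$ has order $mh$, so $\log_p\|W\|_n\le mhn+O(1)$. This contradicts \eqref{eq:choice}.
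\end{proof}

From now on, we write
\[
M=\Hom_\cE(\Ddag(V),\cF)=\cF\otimes_\cE\Ddag(V^*)
\]
and regard its elements as $\cF$-linear forms on $\cF\otimes\Ddag(V)$.

\begin{prop}\label{prop:relation}
Suppose that $F$ satisfies (H.int) and (H.adm). There exist $b_0,\ldots,b_{m-1}\in\cF$, not all zero, and $\ell_0,\ldots,\ell_{m-1}\in M$ such that
\begin{equation}\label{eq:relation}
\sum_{i=0}^{m-1}b_i\nabla^i(\gamma F)=\sum_{i=0}^{m-1}\ell_i\big(\nabla^i(\gamma\xi)\big)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:determinant}, there is a non-zero vector $(b_i)\in\cF^m$ such that the $\cE$-linear map $a\mapsto\sum b_iF_i(a)$ vanishes on $\cA_0$. This map factors through the image of $(\xi_0,\ldots,\xi_{m-1}):\cA\to\Ddag(V)^m$. As $\cE$ is a field, it extends to all of $\Ddag(V)^m$. We obtain \eqref{eq:relation} with $\partial$ in place of $\nabla$.

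On $\cF\otimes\Ddag(V)$, the difference $\nabla-t\partial$ is $\cF$-linear. By induction, $\partial^i=\sum_{l\le i}B_{il}\nabla^l$ for some $\cF$-linear endomorphisms $B_{il}$. On $\cF$, we have $\partial^i=t^{-i}\nabla(\nabla-1)\cdots(\nabla-i+1)$. We may therefore rewrite both sides in terms of $\nabla$, and the leading coefficient on the left remains non-zero.
\end{proof}

\section{On relations with invariant coefficients}\label{S:invariant}

\subsection{Preliminary results on $\Gamma$-modules}
By a \emph{$\Gamma$-module}, we mean a finite-dimensional $\cF$-vector space with a semilinear action of $\Gamma$. We call it \emph{trivial} if it has a basis of invariant vectors.

\begin{lem}\label{lem:invariants}
For every de Rham representation $U$, we have $(\cF\otimes\Ddag(U))^\Gamma=\Dcris(U)$. In particular, $\cF^\Gamma=E$.
\end{lem}
\begin{proof}
Let $v$ be an invariant vector. For some large $n_0$, it is a meromorphic section of the free module $D_{n_0}$ attached to $U$. The set of its poles is stable under $\Gamma$. The group $\Gamma$ preserves each circle $|\pi|=\rho$, and a circle contains only finitely many poles. So every pole $\pi_0$ has a finite orbit, which forces $1+\pi_0$ to be a $p$-power root of unity.

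For $n\ge n_0$, the expansion $\iota_n(v)$ is an invariant element of $E_n((t))\otimes\DdR(U)$, so it lies in $\DdR(U)$. Choose $c\ge0$ such that $\Fil^{-c}\DdR(U)=\DdR(U)$. Then $\iota_n(t^cv)$ lies in $\Fil^0$, which is spanned over $E_n[[t]]$ by the $\iota_n(w_r)$. Hence $t^cv$ has no poles, and $v\in\cR[1/t]\otimes\Ddag(U)$. We conclude by Theorem~\ref{thm:cris}.
\end{proof}

\begin{lem}\label{lem:modules}
\begin{enumerate}[(i)]
\item A submodule of a trivial $\Gamma$-module is trivial.
\item Let $Y_0$ and $Y_1$ be $\Gamma$-modules with no common Jordan--H\"older factor. Then every submodule $R$ of $Y_0\oplus Y_1$ equals $(R\cap Y_0)\oplus(R\cap Y_1)$.
\end{enumerate}
\end{lem}
\begin{proof}
A subspace of $\cF^r$ has a unique basis in reduced echelon form. If the subspace is $\Gamma$-stable, this basis is invariant, which gives (i). For (ii), the quotient of $R$ by $(R\cap Y_0)\oplus(R\cap Y_1)$ is a subquotient of both $Y_0$ and $Y_1$, so it is zero.
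\end{proof}

By Lemma~\ref{lem:invariants}, an element $\eta\in M^\Gamma$ lies in $\cR[1/t]\otimes\Ddag(V^*)$ and is killed by $\nabla$. As a linear form, it therefore commutes with both $\Gamma$ and $\nabla$.

\begin{lem}\label{lem:torsion}
Suppose that $\psi\xi=0$ and let $\eta\in M^\Gamma$. If $Q(\nabla)\eta(\xi)=0$ for some non-zero $Q\in E[X]$, then $\eta(\xi)=0$.
\end{lem}
\begin{proof}
Put $g=\eta(\xi)$, take $n$ large, and let $Z$ be the set of integer roots of $Q$. We have $Q(j)[g]_{n,j}=0$ for all $j$. As $\iota_n$ is injective, $g$ is killed by $\prod_{j\in Z}(\nabla-j)$. The kernel of $\nabla-j$ on $\cF$ is $Et^j$. Hence $g\in\sum_{j\in Z}Et^j$, and all $[g]_{n,j}$ lie in $E$.

On the other hand, $\iota_n(\eta)$ lies in $\DdR(V^*)$, so $[g]_{n,j}=\iota_n(\eta)([\xi]_{n,j})$. By \eqref{eq:trace}, this element has trace zero in $E_{n-1}$. It follows that $[g]_{n,j}=0$ for all $j$.
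\end{proof}

\subsection{Two-dimensional representations}
We keep the assumption that the weights of $V$ are $\ge0$, and we add the following hypothesis.

\vs

\noindent
\underline{\textbf{(H.dim)}} $\dim V=2$, and $\Dcris(V)$ and $\Dcris(V^*)$ have the same dimension $e$.

\vs

\begin{theorem}\label{thm:local}
Suppose that (H.dim) holds and let $\xi\in\Ddag(V)^{\psi=0}$. There is an $E[\nabla]$-submodule $\cN$ of $\cF$, generated by at most $e$ elements, with the following property. If $F\in\cR$ satisfies (H.int) and (H.adm) for some $\Sigma$, then $P(\nabla)F\in\cN$ for some non-zero $P\in E[X]$.
\end{theorem}
\begin{proof}
Given $F$, let $R\subset\cF^m\oplus M^m$ be the space of all $(b,\ell)$ that satisfy \eqref{eq:relation}. Applying $\gamma'\in\Gamma$ to the relation for $\gamma'^{-1}\gamma$, we see that $R$ is a $\Gamma$-submodule. By Proposition~\ref{prop:relation}, its projection to $\cF^m$ is non-zero.

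Let $\cN_0$ be the $E[\nabla]$-module generated by the $\eta(\xi)$ with $\eta\in M^\Gamma$. By Lemma~\ref{lem:invariants}, it has $e$ generators. Suppose that $R$ contains an invariant element $(b,\ell)$ with $b\ne0$. Then $b_i\in E$ and $\ell_i\in M^\Gamma$, so
\begin{equation}\label{eq:constant}
\sum_ib_i\nabla^iF=\sum_i\nabla^i\ell_i(\xi)\in\cN_0.
\end{equation}
We now distinguish three cases, which depend only on $V$ and $\xi$.

\vs

\noindent
\underline{\textbf{(Case 1)}} $M=M_0\oplus M_1$, where $M_0$ is trivial and $M_1$ has no trivial Jordan--H\"older factor. Either summand may be zero.

By Lemma~\ref{lem:modules}(ii), the module $R\cap(\cF^m\oplus M_0^m)$ has the same projection to $\cF^m$ as $R$. By Lemma~\ref{lem:modules}(i), it is spanned by invariant elements, and one of these has $b\ne0$. By \eqref{eq:constant}, we may take $\cN=\cN_0$.

\vs

Suppose that we are not in Case 1. Then $M$ is a non-split extension of two lines, at least one of which is trivial. If only one were trivial, exactly one of $M$ and its dual would have a non-zero invariant vector. This is excluded by (H.dim) and Lemma~\ref{lem:invariants}. So both lines are trivial, $e=1$, and $M^\Gamma=E\eta$ for some $\eta\ne0$.

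\vs

\noindent
\underline{\textbf{(Case 2)}} $M$ is a non-split extension of trivial lines and $\eta(\xi)\ne0$.

We claim that $R\cap M^m=0$. Otherwise it has a simple submodule, which must be trivial. It then contains a non-zero vector $(q_i\eta)_i$ with $q_i\in E$. This means that $\sum q_i\nabla^i\eta(\xi)=0$, contrary to Lemma~\ref{lem:torsion}. Hence $R$ embeds in $\cF^m$, so it is trivial, and its non-zero invariant elements have $b\ne0$. Again we take $\cN=\cN_0$.

\vs

\noindent
\underline{\textbf{(Case 3)}} $M$ is a non-split extension of trivial lines and $\eta(\xi)=0$.

The kernel of $\eta$ on $\cF\otimes\Ddag(V)$ is dual to $M/\cF\eta$, so it is spanned by an invariant vector $v$. Write $\xi=gv$ with $g\in\cF$. Since $\nabla v=0$, the relation \eqref{eq:relation} takes the form
\[
\sum_ib_i\nabla^i(\gamma F)=\sum_ib_i'\nabla^i(\gamma g)\qquad\text{for all }\gamma\in\Gamma,
\]
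with $b_i'\in\cF$. The solutions $(b,b')$ form a submodule of $\cF^{2m}$. By Lemma~\ref{lem:modules}(i), there is a solution in $E^{2m}$ with $b\ne0$. We take $\cN=E[\nabla]g$.
\end{proof}

\section{$p$-adic $L$-functions of newforms}\label{S:newforms}

We return to the newform $f$. We fix a character $\delta$ of $\Delta$, and we let $V$, $\omega$ and $\xi$ be as in \S\ref{S:kato}. The weights of $V$ are $0$ and $k-1$, and (H.dim) holds by \eqref{eq:saito}.

\begin{defn}\label{defn:L}
Let $\mu$ be a $\Cp$-valued distribution that lives on $\cW_\delta$. We call $\mu$ a $p$-adic $L$-function of $f$ if there exist $h\ge0$ and $\Sigma\subset\ZZ_{\ge1}\times\{0,\ldots,k-2\}$ satisfying (H.adm), and constants $c_{n,j}\in\Cp$, such that
\begin{enumerate}[(i)]
\item $\mu$ has order $h$;
\item \eqref{eq:interpolation} holds for all $(n,j)\in\Sigma$ and all $\chi$ of conductor $p^n$ with $\chi x^j\in\cW_\delta$.
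\end{enumerate}
\end{defn}

If $\Sigma$ contains all pairs with $n$ large, then $d(\Sigma)=k-1$. So the definition includes the restriction to $\cW_\delta$ of any admissible solution of \eqref{eq:interpolation}. It also includes a distribution of order $<1$ that interpolates the twists at a single critical point, and a measure that does so for infinitely many conductors.

\begin{lem}\label{lem:translate}
Let $\mu$ be a $p$-adic $L$-function of $f$ and let $\theta:\Cp\to E$ be a continuous $E$-linear map. Then $A_{\theta\circ\mu}$ satisfies (H.int) and (H.adm).
\end{lem}
\begin{proof}
Let $(n,j)\in\Sigma$ with $n$ large and write $[\xi]_{n,j}=v\omega$ with $v\in E_n$. Put $c=c_{n,j}/(j!\,p^{nj}C_{n,j})$. By \eqref{eq:resolvent} and Proposition~\ref{prop:kato}, the elements $[A_\mu]_{n,j}$ and $cv$ of $\Cp\otimes K_n$ have the same resolvents, so they are equal. The series $A_{\theta\circ\mu}$ is obtained by applying $\theta$ to the coefficients of $A_\mu$. It therefore has order $h$, and $[A_{\theta\circ\mu}]_{n,j}=\theta(c)v$. Any linear form with $\lambda_{n,j}(\omega)=\theta(c)$ will do.
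\end{proof}

\begin{theorem}\label{thm:rank}
Let $\mu_0,\ldots,\mu_e$ be $p$-adic $L$-functions of $f$ on $\cW_\delta$ with values in $E$. Then there exist $P_0,\ldots,P_e\in E[X]$, not all zero, such that
\[
P_0(s)\mu_0+\cdots+P_e(s)\mu_e=0.
\]
\end{theorem}
\begin{proof}
By the Hahn--Banach theorem over $E$, there is a map $\theta$ as above with $\theta(1)=1$. So Lemma~\ref{lem:translate} applies to the $A_{\mu_i}$ themselves. By Theorem~\ref{thm:local}, there are non-zero polynomials $Q_i$ with $Q_i(\nabla)A_{\mu_i}\in\cN$. These are $e+1$ elements of a module with at most $e$ generators over the domain $E[X]$, so they are linearly dependent. Since $\nabla A_\mu=A_{s\mu}$, the theorem follows.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $p|N$ and $a_p=0$. Then every $p$-adic $L$-function of $f$ is zero. In particular, \eqref{eq:main} holds.
\end{theorem}
\begin{proof}
Here $e=0$, so the module $\cN$ of Theorem~\ref{thm:local} is zero. Let $\mu$ and $\theta$ be as in Lemma~\ref{lem:translate}. Then $P(s)\cdot(\theta\circ\mu)=0$ for some non-zero polynomial $P$. The function $P(s)$ does not vanish identically on any component of weight space, so $\theta\circ\mu=0$. The maps $\theta$ separate the points of $\Cp$, hence $\mu=0$.
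\end{proof}

\begin{corollary}\label{cor:supercuspidal}
The following are equivalent.
\begin{enumerate}[(i)]
\item The form $f$ is not supercuspidal at $p$.
\item For some Dirichlet character $\vartheta$ of $p$-power conductor, the newform attached to $f\otimes\vartheta$ has a non-zero $p$-adic $L$-function.
\end{enumerate}
\end{corollary}
\begin{proof}
If $f$ is supercuspidal at $p$, all its twists have trivial Euler factor at $p$, and Theorem~\ref{thm:main} applies to them. Otherwise, the local component at $p$ is a principal series or a twist of the Steinberg representation. In both cases the Hecke polynomial of some twist has a root $\alpha$ of valuation at most $(k-1)/2$. The distribution $\mu_\alpha$ of \cite{MTT} is admissible, and it is non-zero by \eqref{eq:nonvanishing}.
\end{proof}

When $e>0$, Theorem~\ref{thm:rank} gives a uniqueness statement for the classical $p$-adic $L$-functions.

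\begin{corollary}
Suppose that the non-zero roots of $X^2-a_pX+\varepsilon(p)p^{k-1}$ are simple, lie in $E$ and have valuation $<k-1$. Normalize the periods so that the $\mu_\alpha$ are $E$-valued. Then every $E$-valued $p$-adic $L$-function of $f$ on $\cW_\delta$ is of the form $\sum_\alpha R_\alpha(s)\mu_\alpha$ with $R_\alpha\in E(X)$.
\end{corollary}
\begin{proof}
There are $e$ such roots. By Theorem~\ref{thm:rank}, it is enough to show that the restrictions of the $\mu_\alpha$ to $\cW_\delta$ are linearly independent over $E[s]$. Suppose that $\sum P_\alpha(s)\mu_\alpha=0$ is a non-trivial relation. We may assume that the $P_\alpha$ have no common factor. Evaluating at $\chi x^{k-2}$ and using \eqref{eq:nonvanishing}, we get $\sum P_\alpha(k-2)\alpha^{-n}=0$ for all large $n$. Hence every $P_\alpha$ vanishes at $k-2$, which is a contradiction.
\end{proof}

\begin{remark}\label{rk:variants}
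Theorem~\ref{thm:main} also excludes the following variants of \eqref{eq:interpolation} when $f$ is supercuspidal at $p$.
\begin{enumerate}[(i)]
\item The Gauss sum $\tau(\chi^{-1})$ may be replaced by $\tau(\chi^{-1}\vartheta^{-1})$ for a fixed $\vartheta$ of $p$-power conductor. This amounts to replacing $f$ by $f\otimes\vartheta$ and $\mu$ by $\vartheta^{-1}\mu$.
\item The distribution and the constants may take values in a finite-dimensional vector space. We then argue one coordinate at a time.
\end{enumerate}
Some restriction on the way the constants depend on $\chi$ is of course needed, since any non-zero numbers can be rescaled to given values.
\end{remark}

\section{Comparison with Rodrigues Jacinto's results}\label{S:compare}

Let $n$ be large, let $\chi$ have conductor $p^n$, and let $j\ge0$ be any integer such that $\chi x^j\in\cW_\delta$. In view of \eqref{eq:resolvent}, we put
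\[
\Lambda(\chi x^j)=\frac{j!\,p^{nj}}{\tau(\chi^{-1})}\,[\xi]_{n,j}(\chi)\in\Cp\otimes_E\DdR(V).
\]
By Theorem~\ref{thm:CC}, these are the dual exponentials of the twists of Kato's class. For $j\le k-2$, they are multiples of $\Lalg(\chi,j)\,\omega$. Up to conventions, they are the values interpolated in \cite{RJ} by a rigid analytic function on an open subset of weight space, namely a union of discs around the characters of large conductor.

Theorem~\ref{thm:main} rules out a continuation of this function of small order. Since $\Lambda$ is prescribed at all $j\ge0$, we can do without any condition on growth, and a single conductor is enough.

\begin{theorem}\label{thm:continuation}
Suppose that $p|N$ and $a_p=0$. Let $\lambda$ be a linear form on $\DdR(V)$ with $\lambda(\omega)\ne0$, and let $n$ be sufficiently large. There is no meromorphic function $G$ on $\cW_\delta$, defined over a finite extension of $\Qp$, such that
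\[
G(\chi x^j)=\lambda(\Lambda(\chi x^j))
\]
for all $j\ge0$ and all $\chi$ of conductor $p^n$ with $\chi x^j\in\cW_\delta$.
\end{theorem}
\begin{proof}
Suppose that $G$ exists. After enlarging $E$, we can write $G=\mu/\nu$, where $\mu$ and $\nu\ne0$ are $E$-valued distributions that live on $\cW_\delta$. Put $F=A_\mu$ and $\xi'=\nu\cdot\xi\in D_n$. The map $w\mapsto[w]_{n,j}(\chi)$ is continuous, and $\Gamma$ acts on it through $\chi x^j$. Hence
\[
[\xi']_{n,j}(\chi)=\nu(\chi x^j)[\xi]_{n,j}(\chi).
\]
By \eqref{eq:resolvent} and Proposition~\ref{prop:kato}(i), the elements $[F]_{n,j}$ and $\lambda([\xi']_{n,j})$ have the same resolvents for every $j\ge0$. Thus $\iota_n(F)=\lambda(\iota_n(\xi'))$, and therefore $\iota_n(\gamma F)=\lambda(\iota_n(\gamma\xi'))$ for all $\gamma\in\Gamma$.

If $\sum a_\gamma\cdot\gamma\xi'=0$ with $a_\gamma\in\cR_n$, the injectivity of $\iota_n$ now gives $\sum a_\gamma\cdot\gamma F=0$. The vectors $\gamma\xi'$ have coordinates in the domain $\cR_n$, so every $\cF$-linear relation among them is a combination of relations over $\cR_n$. Consequently, $\gamma\xi'\mapsto\gamma F$ defines a homomorphism of $\Gamma$-modules from a submodule of $\cF\otimes\Ddag(V)$ to $\cF$.

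By Lemma~\ref{lem:invariants} and \eqref{eq:saito}, the two-dimensional module $\cF\otimes\Ddag(V)$ has no non-zero trivial submodule or quotient. It therefore has no trivial Jordan--H\"older factor, and our homomorphism is zero. So $F=0$ and $G=0$. But $\lambda(\Lambda(\chi x^{k-2}))\ne0$ by Proposition~\ref{prop:kato}(ii) and \eqref{eq:nonvanishing}, which is a contradiction.
\end{proof}

\subsection{Elliptic curves with additive reduction}
Let $A/\QQ$ be an elliptic curve with potentially good reduction at a prime $p\ge5$, and let $v$ be the valuation at $p$ of its minimal discriminant. The associated newform is supercuspidal at $p$ exactly when
\[
\frac{12}{\gcd(12,v)}\nmid p-1
\]
(see \cite{Rohrlich93}). This holds, for example, for $y^2=x^3+px+p$ with $p\equiv2\bmod3$, where $v=2$.

For such a curve, Theorem~\ref{thm:main} says that no non-zero distribution of order $<1$ satisfies
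\[
\mu(\chi)=c_n\,\frac{L(A,\chi^{-1},1)}{\tau(\chi^{-1})\Omega^\pm}
\]
for all $\chi$ of large conductor $p^n$, whatever the constants $c_n$ are.

It also follows that there are no plus and minus $p$-adic $L$-functions formed with the half-logarithms $\log^\pm$ of Pollack \cite{Pollack}. Indeed, suppose that $L^\pm$ is a measure such that $\log^\pm(\chi)L^\pm(\chi)=c_n\Lalg(\chi,0)$ at the conductors where $\log^\pm$ does not vanish. The product $\log^\pm L^\pm$ has order $1/2$, and it satisfies \eqref{eq:interpolation} at the other conductors with $c_n=0$. Hence $L^\pm=0$.

\appendix

\section{Results on zeros of Laurent series}

\begin{lem}\label{lem:jensen}
Let $W\in\cR$ be non-zero and let $(r_n)$ be a bounded sequence of non-negative integers such that $\iota_n(W)\equiv0\bmod t^{r_n}$ for all large $n$. Then
\[
\log_p\|W\|_n\ge\sum_{i\le n}r_i-O(1).
\]
\end{lem}
\begin{proof}
Choose $n_0$ such that $W\in\cR_{n_0}$ and the congruences hold for $n\ge n_0$. Put $\phi_i=p^{i-1}(p-1)$, so that $\log_p\rho_i=-1/\phi_i$. For $i\ge n_0$, the series $W$ vanishes to order at least $r_i$ at $\zeta-1$ for each primitive $p^i$-th root of unity $\zeta$. It thus has at least $r_i\phi_i$ zeros on the circle $|\pi|=\rho_i$.

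The logarithm of the supremum of $|W|$ on $|\pi|=\rho$ is a convex piecewise linear function of $\log\rho$. Its slope increases at each radius by the number of zeros on that circle. Since $\log\rho$ stays in a bounded interval, we get
\[
\log_p\|W\|_n\ge\sum_{n_0<i\le n}r_i\phi_i\log_p\frac{\rho_n}{\rho_i}-O(1)=\sum_{n_0<i\le n}r_i(1-p^{i-n})-O(1).
\]
The sum of the terms $r_ip^{i-n}$ is bounded, and the lemma follows.
\end{proof}

\section{Distributions of order $k-1$}

We show that the strict inequality in the definition of admissibility cannot be relaxed. The proof uses no property of the $L$-values, so interpolation at this order carries no arithmetic information.

\begin{prop}
For every newform $f$ of weight $k\ge2$, there is a $\Cp$-valued distribution of order $k-1$ that satisfies \eqref{eq:interpolation} for all $n\ge2$ and $0\le j\le k-2$, with all $c_{n,j}\ne0$.
\end{prop}
\begin{proof}
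We identify each $\cW_\delta$ with the open unit disc by $T=\kappa(1+2p)-1$. The function $\ell=s(s-1)\cdots(s-k+2)$ has order $k-1$. Its zeros are simple, and they are the characters $\chi x^j$ with $\chi$ of finite order and $0\le j\le k-2$.

Fix $(n,j)$. On each disc, let $\Phi$ be the monic polynomial in $T$ with simple roots at the characters $\chi x^j$ with $\chi$ of conductor $p^n$. The function $\ell/\Phi$ has order $k-1$ and is non-zero at these characters. Multiplying it by a suitable polynomial, we obtain a distribution $\mu_{n,j}$ of order $k-1$ that takes the value $\Lalg(\chi,j)$ at these characters and vanishes at all other zeros of $\ell$.

The distributions of order $k-1$ form a Banach space. If the constants $c_{n,j}\ne0$ tend to zero fast enough, the series $\sum c_{n,j}\mu_{n,j}$ converges in this space, and its sum satisfies \eqref{eq:interpolation}.
\end{proof}

\end{document}
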